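\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{qn}[prop]{Question}

\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}
\newcommand{\xor}{\boxplus}

\title{Stanley--Wilf limits for Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Latin square avoids a permutation pattern if all of its rows and columns do. Earnest and Gutekunst showed that exactly $n$ Latin squares of order $n$ avoid a given pattern of length three, and left longer patterns open. First, we show that every longer pattern is avoided by $2^{\Theta(n^2)}$ Latin squares of even order $n$. The same holds for odd orders if the pattern is monotone or has length at least six. Second, we study the base of this exponential, which is the analogue of the Stanley--Wilf limit. It is at least a constant times $k^2$ for every pattern of length $k\ge3$, and this is the correct order for layered patterns. For almost all patterns, we prove that the limit exists and is at least $2^{\Omega(\sqrt{k/\log k})}$.
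\end{abstract}

\section{Introduction}

Forbidding a single pattern has a drastic effect on the number of permutations. Marcus and Tardos~\cite{MT} proved that only exponentially many of the $n!$ permutations of length $n$ avoid a given pattern $\pi$. By an argument of Arratia~\cite{Arratia}, the $n$th root of their number then converges, and its limit $s(\pi)$ is called the Stanley--Wilf limit of $\pi$.

Much is known about how $s(\pi)$ depends on the length $k$ of $\pi$. Regev~\cite{Regev} showed that it equals $(k-1)^2$ for monotone patterns. Valtr (see~\cite{KK}) gave a lower bound of order $k^2$ for all patterns, and Claesson, Jel\'inek, and Steingr\'imsson~\cite{CJS} gave the upper bound $4k^2$ for layered patterns. Fox~\cite{Fox} discovered that quadratic behavior is the exception: for almost all patterns, $s(\pi)$ is exponential in a power of $k$.

Latin squares are the two-dimensional counterparts of permutations, and their monotone subsequences have been studied from this point of view in~\cite{EG,LS}. Pattern avoidance in Latin squares was introduced by Earnest and Gutekunst~\cite{EG}. They wrote $L_n(\pi)$ for the number of Latin squares of order $n$ in which every row and every column avoids $\pi$, and they settled the shortest nontrivial case.

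\begin{thm}[\cite{EG}]\label{thm:EG}
If $\pi$ has length $3$, then $L_n(\pi)=n$ for all $n$.
\end{thm}

They left open the problem of how $L_n(\pi)$ grows for longer patterns, including the monotone ones. Applying the Marcus--Tardos theorem to each row gives $L_n(\pi)\le 2^{O(n^2)}$, and Theorem~\ref{thm:EG} shows that this bound can be very far from the truth. We show that this rigidity ends at length three. We know of no earlier result that determines the order of $\log L_n(\pi)$ for any longer pattern.

Section~\ref{sec:defs} fixes notation. In Section~\ref{sec:short}, we prove our first main result, Theorem~\ref{thm:growth}: we have $L_n(\pi)=2^{\Theta(n^2)}$ along even $n$ for every pattern of length at least four, and along all $n$ if the pattern is also monotone or has length at least six. Odd orders remain open for some patterns of lengths four and five. In Section~\ref{sec:frames}, we introduce \emph{framed squares}, which assemble small Latin squares into one of any large order while keeping its rows and columns under control.

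Section~\ref{sec:limits} contains our main results on $L_n(\pi)^{1/n^2}$. Theorem~\ref{thm:quadratic} is an analogue of Valtr's bound, Theorem~\ref{thm:limit} is an analogue of Arratia's theorem that applies to almost all patterns, and Theorem~\ref{thm:large} is an analogue of Fox's theorem. Section~\ref{sec:open} lists open questions, and Appendix~\ref{app:sparse} contains a deferred probabilistic construction.

\section{Definitions and background}\label{sec:defs}

We write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,\dots,n-1\}$. A sequence of distinct elements of an ordered set \emph{contains} the pattern $\pi=\pi_1\cdots\pi_k$ if one of its subsequences has the same relative order as $\pi$. Otherwise it \emph{avoids} $\pi$. The reverse $\pi^r$ and the complement $\pi^c$ are obtained by reversing the order of the positions and of the values, respectively. These two operations and inversion generate the eight \emph{symmetries} of a permutation.

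An \emph{interval} of a permutation is a set of entries that are consecutive both in position and in value. It is \emph{proper} if it omits some entry. A sequence is the \emph{direct sum} (resp.\ \emph{skew sum}) of consecutive segments if each segment lies entirely above (resp.\ below) the preceding one. No sequence is both a direct sum and a skew sum of two or more nonempty segments, as one sees by comparing its first and last entries. A \emph{layered} permutation is a direct sum of decreasing segments. A property holds for \emph{almost all} patterns if the proportion of patterns of length $k$ that have it tends to $1$ as $k\to\infty$.

A \emph{Latin square} of order $n$ is an $n\times n$ array with entries in $[n]$ in which every row and every column is a permutation. We freely replace the sets of rows, columns, and symbols by other ordered sets of size $n$. A \emph{line} is a row, read from left to right, or a column, read from top to bottom. A Latin square \emph{avoids} $\pi$ if all of its lines do. Define
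\[
\lo(\pi)=\liminf_{n\to\infty}L_n(\pi)^{1/n^2}
\qquad\text{and}\qquad
\hi(\pi)=\limsup_{n\to\infty}L_n(\pi)^{1/n^2},
\]
and write $\lambda(\pi)$ for their common value when they agree.

Rotating a square by a half turn shows that $L_n(\pi)=L_n(\pi^r)$, and reversing the order of its symbols shows that $L_n(\pi)=L_n(\pi^c)$. If $\pi$ contains $\sigma$, then $L_n(\pi)\ge L_n(\sigma)$. Finally, each of the $n$ rows of a $\pi$-avoiding square is one of $(s(\pi)+o(1))^n$ permutations, so
\begin{equation}\label{eq:upper}
\hi(\pi)\le s(\pi)<\infty.
\end{equation}

\section{The order of growth}\label{sec:short}

\begin{thm}\label{thm:growth}
Let $\pi$ be a pattern of length at least $4$.
\begin{enumerate}[(a)]
\item If $n$ is even, then $L_n(\pi)\ge 2^{n^2/4}$.
\item If $n\ge5$ is odd, and $\pi$ has at least three descents or at least three ascents, then $L_n(\pi)\ge 2^{(n-1)(n-3)/8}$.
\end{enumerate}
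\end{thm}

Every pattern of length at least $6$ satisfies the hypothesis of (b). Theorem~\ref{thm:growth}, Theorem~\ref{thm:EG}, and~\eqref{eq:upper} therefore give the following.

\begin{cor}
We have $\hi(\pi)>1$ if and only if $\pi$ has length at least $4$. If $\pi$ is monotone of length at least $4$, or if $\pi$ has length at least $6$, then $L_n(\pi)=2^{\Theta(n^2)}$.
\end{cor}

To prove the theorem, we fix a coarse version of the square that already rules out $\pi$, and then count the ways of completing it.

\subsection{Label arrays}

\begin{definition}
A \emph{label array} of order $n$ is an $n\times n$ array in which every label $t$ has a multiplicity, equal to $1$ or $2$, and occurs exactly that many times in every line. A \emph{quad} is a set of four cells with the same label that lie in two rows and two columns.

Suppose that $[n]$ is partitioned into sets $P_t$, where $|P_t|$ is the multiplicity of $t$. A \emph{refinement} of the array is a Latin square that has a symbol of $P_t$ in each cell labeled $t$.
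\end{definition}

The next lemma is the familiar cycle-switching argument for Latin squares.

\begin{lemma}\label{lem:refine}
A label array with $c$ quads has at least $2^c$ refinements.
\end{lemma}
\begin{proof}
Regard cells as edges joining rows to columns. The cells carrying a label $t$ of multiplicity $2$ form a $2$-regular bipartite graph, which is a disjoint union of even cycles. A refinement is obtained by writing the two symbols of $P_t$ alternately around each cycle, for every such $t$. There are two choices for each cycle, and every quad is one of these cycles.
\end{proof}

\subsection{Even orders}

A \emph{rotation} of a word $uv$ is the word $vu$. If a word avoids all rotations of $\pi$, then all rotations of the word avoid $\pi$. As in Callan's work on circular permutations~\cite{Callan}, the patterns of length $4$ fall into only three classes under rotation and reversal.

\begin{proof}[Proof of Theorem~\ref{thm:growth}(a)]
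We may assume that $\pi$ has length $4$. The reverses of $1324$, $1243$, and $1234$ are rotations of $1423$, $1342$, and $1432$, respectively. We may thus assume that $\pi$ is a rotation of one of the latter three patterns. Let $n=2m$. In each case below, $i,j\in[m]_0$ and $a,b\in\{0,1\}$.

\medskip\noindent\textbf{Case 1.} $\pi\in\{1423,4231,2314,3142\}$. Give the cell $(2i+a,2j+b)$ the label $(i+j)\bmod m$, and let $P_t=\{2t+1,2t+2\}$. Every line of a refinement is a rotation of a word $w$ that lists $P_0,P_1,\dots,P_{m-1}$ in turn, each pair in some order. This word is layered, so it avoids $231$ and $312$. Each of the four listed patterns contains $231$ or $312$. Hence $w$ avoids all rotations of $\pi$, and the line avoids $\pi$.

\medskip\noindent\textbf{Case 2.} $\pi\in\{1342,3421,4213,2134\}$. Use the same array, but let $P_t=\{t+1,n-t\}$. Now every entry of $w$ is smaller than all later entries or larger than all later entries, so $w$ avoids $213$ and $231$. Each of the four listed patterns contains $213$ or $231$, and we conclude as in Case 1.

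\medskip\noindent\textbf{Case 3.} $\pi\in\{1432,4321,3214,2143\}$. Give the cell $(am+i,bm+j)$ the label $(i+j)\bmod m$, and let $P_t=\{2t+1,2t+2\}$. The labels along a line have the form
\[
i,\dots,m-1\ \big|\ 0,\dots,m-1\ \big|\ 0,\dots,i-1.
\]
A line of a refinement therefore consists of three increasing segments, of which the third (possibly empty) lies below the first. A subsequence of it has at most two descents. If it has two, then it begins in the first segment and ends in the third, so it ends lower than it begins. This excludes all four listed patterns.

\medskip
In all three cases, each pair $(i,j)$ gives a quad. Lemma~\ref{lem:refine} yields $2^{m^2}$ squares that avoid $\pi$.
\end{proof}

\subsection{Odd orders}

An array of odd order cannot be partitioned into quads. Instead, we modify the array of Case 3 by using two different moduli. About half of the cells will still lie in quads.

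\begin{proof}[Proof of Theorem~\ref{thm:growth}(b)]
By complementation, we may assume that $\pi$ has at least three descents. Let $n=2m+1$, and consider the symmetric array
\[
\begin{bmatrix}A&B\\ B^{T}&C\end{bmatrix},
\]
where $A$ is $(m+1)\times(m+1)$ and $C$ is $m\times m$. Indexing each block from $0$, we put
\[
A_{ij}=(i+j-1)\bmod m,\qquad B_{ij}=(i+j)\bmod (m+1),\qquad C_{ij}=(i+j+1)\bmod m,
\]
with the single exception that $A_{00}=m$. See Figure~\ref{fig:odd}.

\begin{figure}[ht]
\[
\begin{array}{cccc|ccc}
3&0&1&2&0&1&2\\
0&\mathbf{1}&2&0&\mathbf{1}&2&3\\
1&2&0&1&2&3&0\\
2&0&1&2&3&0&1\\ \hline
0&\mathbf{1}&2&3&\mathbf{1}&2&0\\
1&2&3&0&2&0&1\\
2&3&0&1&0&1&2
\end{array}
\]
\caption{The label array of order $7$, with one quad in boldface.}
\label{fig:odd}
\end{figure}

The top row, the upper row with index $i\in[m]$, and the lower row with index $i\in[m]_0$ read, respectively,
\begin{gather*}
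m\ \big|\ 0,\dots,m-1\ \big|\ 0,\dots,m-1,\\
i-1,\dots,m-1\ \big|\ 0,\dots,m\ \big|\ 0,\dots,i-2,\\
i,\dots,m\ \big|\ 0,\dots,i-1,i+1,\dots,m-1\ \big|\ 0,\dots,i.
\end{gather*}
Each contains $m$ once and every smaller label twice. The columns are the same as the rows, so we have a label array. Let $P_t=\{2t+1,2t+2\}$ for $t<m$, and let $P_m=\{n\}$. Every line of a refinement consists of at most three increasing segments, and hence avoids $\pi$.

If $i,j\ge0$ and $i+j\le m-2$, then
\[
A_{i+1,j+1}=B_{i+1,j}=(B^T)_{i,j+1}=C_{ij}=i+j+1,
\]
and these four cells form a quad. There are $\binom m2=(n-1)(n-3)/8$ such pairs $(i,j)$, so Lemma~\ref{lem:refine} completes the proof.
\end{proof}

\begin{remark}\label{rem:exp}
For every pattern $\pi$ of length at least $4$ and every $n$, we have $L_n(\pi)\ge2^{n-1}$. Indeed, if a permutation $w_0\cdots w_{n-1}$ avoids all rotations of $\pi$, then the square with entries $w_{(x+y)\bmod n}$ avoids $\pi$. In the three cases above, we can take $w$ to be any layered permutation, any permutation that avoids $213$ and $231$, and any permutation with at most one descent, respectively. These families have $2^{n-1}$, $2^{n-1}$, and $2^n-n$ members.
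\end{remark}

\section{Framed squares}\label{sec:frames}

Long pattern-avoiding permutations are built from short ones by direct or skew sums. The corresponding operation for Latin squares replaces each cell of a cyclic square by a square of order $m$, but it only reaches orders divisible by $m$. To reach the other orders, we combine it with prolongation along transversals. Both operations are classical; see~\cite{KD}. We choose the transversals so that the lines have the simple description given in Lemma~\ref{lem:lines}.

Fix $m\ge1$. Every sufficiently large $n$ can be written as $n=qm+r$ with $q$ odd and $0\le r<2m\le q$. We index rows, columns, and symbols by
\[
\bigl([q]_0\times[m]_0\bigr)\cup\{\infty_0,\dots,\infty_{r-1}\}.
\]
The pairs are called \emph{ordinary}. They are ordered lexicographically, and their first coordinates are computed modulo $q$. The \emph{extra} indices $\infty_d$ come after them, in an order specified by a permutation $\rho$ of $[r]$: we let $\infty_d$ be the $\rho_{d+1}$th smallest extra index.

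The \emph{block} $(i,j)$ consists of the cells $((i,a),(j,b))$ with $a,b\in[m]_0$. It is \emph{special of type} $d$ if $j-i\equiv d\pmod q$ for some $d\in[r]_0$, and it is \emph{free} otherwise.

\begin{definition}
Choose $\rho$, a Latin square $K$ on the extra indices, and a Latin square $F_{ij}$ on $[m]_0$ for each free block $(i,j)$. The resulting \emph{framed square} has the following entries.
\begin{enumerate}[(i)]
\item In a free block, the cell $((i,a),(j,b))$ contains $(i+j,F_{ij}(a,b))$.
\item In a special block of type $d$, let $c=(a+b+1)\bmod(m+1)$. The cell $((i,a),(j,b))$ contains $(i+j,c)$ if $c<m$, and it contains $\infty_d$ if $c=m$.
\item The cell $((i,a),\infty_d)$ contains $(2i+d,a)$, and the cell $(\infty_d,(j,b))$ contains $(2j-d,b)$.
\item The remaining cells contain $K$.
\end{enumerate}
\end{definition}

We need the following two properties.

\begin{lemma}\label{lem:latin}
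Every framed square is a Latin square.
\end{lemma}

\begin{lemma}\label{lem:lines}
Every ordinary line of a framed square can be partitioned into at most ten subsequences, each of which is
\begin{enumerate}[(a)]
\item a direct sum of lines of free blocks, each summand being an interval of the whole line,
\item increasing, or
\item contained, as a pattern, in a symmetry of $\rho$.
\end{enumerate}
Every extra line consists of at most three increasing segments followed by a line of $K$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:latin}]
In a free block $(i,j)$, the row $(i,a)$ contains all symbols with first coordinate $i+j$. In a special block of type $d$, the quantity $c$ takes every value in $[m+1]_0$ except $a$. The row therefore contains $\infty_d$ there, together with all symbols with first coordinate $i+j=2i+d$ except $(2i+d,a)$. The missing symbol appears in column $\infty_d$. In the same way, the column $(j,b)$ misses only $(2j-d,b)$ in its special block of type $d$, and this symbol appears in row $\infty_d$.

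Since $q$ is odd, the maps $i\mapsto 2i+d$ and $j\mapsto 2j-d$ are bijections modulo $q$. Thus each extra line contains every ordinary symbol, and $K$ supplies its extra symbols.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Consider the row $(i,a)$. The residue of $i+j$ increases with $j$ on each of the two ranges $j<q-i$ and $j\ge q-i$. In each range, the free blocks give one subsequence of type (a). The ordinary symbols of the row within a special block form at most two increasing segments, so each range gives at most two subsequences of type (b).

The symbol $\infty_d$ occurs in the block $(i,i+d)$. Since $r\le q$, the values of $d$ split into at most two ranges on which the residue of $i+d$ increases. On each range, the extra symbols form a pattern contained in $\rho$. Similarly, the values of $d$ split into at most two ranges on which the residue of $2i+d$ increases. On each of these, the entries in the columns $\infty_d$ form a pattern contained in $\rho^{-1}$. This gives at most $2+4+4$ subsequences in all.

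The argument for the column $(j,b)$ is the same, except that $j-d$ and $2j-d$ decrease with $d$. The patterns of type (c) are then contained in $\rho^r$ or $(\rho^{-1})^c$.

Finally, as $i$ or $j$ runs through $[q]_0$, the residue of $2i+d$ or $2j-d$ wraps around at most twice. This proves the claim about extra lines.
\end{proof}

There are $q(q-r)=(1+o(1))n^2/m^2$ free blocks, and they may be filled independently. We record the consequence.

\begin{prop}\label{prop:count}
Let $\mathcal F$ be a nonempty set of Latin squares of order $m$. Suppose that for all large $n$, one can choose $\rho$ and $K$ so that every framed square with all $F_{ij}\in\mathcal F$ avoids $\pi$. Then $\lo(\pi)\ge|\mathcal F|^{1/m^2}$.
\end{prop}

\section{Stanley--Wilf limits}\label{sec:limits}

\subsection{A quadratic lower bound for every pattern}

\begin{thm}\label{thm:quadratic}
There is a constant $c>0$ such that $\lo(\pi)\ge ck^2$ for every pattern $\pi$ of length $k\ge3$.
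\end{thm}

Since $s(\pi)\le4k^2$ for layered patterns~\cite{CJS}, inequality~\eqref{eq:upper} shows that the order $k^2$ cannot be improved.

\begin{cor}
If $\pi$ is a layered pattern of length $k\ge3$, and in particular if it is monotone, then $ck^2\le\lo(\pi)\le\hi(\pi)\le4k^2$.
\end{cor}

As in Valtr's argument for permutations~\cite{KK}, we use random blocks of order proportional to $k^2$. An occurrence of $\pi$ could now be spread over many blocks, and the following lemma lets us prevent this. Call a pattern \emph{$t$-rising} if its entries can be partitioned into at most ten subsequences, each a direct sum of segments of length less than $t$.

\begin{lemma}\label{lem:rising}
If $\pi$ has length $k$ and both $\pi$ and $\pi^c$ are $t$-rising, then $k\le100(t-1)$.
\end{lemma}
\begin{proof}
The entries of $\pi$ have one partition into at most ten direct sums and another into at most ten skew sums, all with summands of length less than $t$. The intersection of a part of the first partition with a part of the second cannot meet two summands of both parts. It therefore lies in a single summand of one of them and has at most $t-1$ entries.
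\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By Theorem~\ref{thm:EG}, we have $\lo(\pi)\ge1$, so it suffices to treat large $k$. Let $t=\lceil k/100\rceil$ and $m=\lfloor t^2/10^4\rfloor$. By Lemma~\ref{lem:rising} and complementation, we may assume that $\pi$ is not $t$-rising.

Call a permutation \emph{good} if it avoids every pattern of length $t$ that $\pi$ contains, and call a Latin square good if all of its lines are. A uniformly random permutation of any given length at most $2m$ fails to be good with probability at most
\[
\binom kt\binom{2m}{t}\frac1{t!}\le\left(\frac{ek}{t}\cdot\frac{2em}{t}\cdot\frac et\right)^t\le\left(\frac{200e^3m}{t^2}\right)^t\le2^{-t}.
\]
Each line of a uniformly random Latin square is a uniformly random permutation, because permuting the symbols preserves the distribution. For large $k$, we have $4m2^{-t}\le1/2$. Hence at least half of the Latin squares of each order at most $2m$ are good. Likewise, for each $r<2m$ there is a permutation $\rho$ of $[r]$ whose eight symmetries are all good.

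Form a framed square from such a $\rho$, a good square $K$, and good squares $F_{ij}$. Suppose that one of its lines contains $\pi$, and intersect an occurrence with the subsequences of Lemma~\ref{lem:lines}. Fewer than $t$ entries of the occurrence lie in any one free block, in any one subsequence of type (c), or in $K$. An increasing subsequence is a direct sum of single entries. Thus $\pi$ is $t$-rising, a contradiction.

There are at least $(m!)^{2m}/m^{m^2}\ge(m/e^2)^{m^2}$ Latin squares of order $m$; see~\cite[Chapter 17]{vLW}. Applying Proposition~\ref{prop:count} to the good ones gives $\lo(\pi)\ge m/(2e^2)$, which is of order $k^2$.
\end{proof}

\subsection{Existence of the limit}

Let $\beta(\pi)$ be the size of the largest proper interval of $\pi$, and let $\mu(\pi)$ be the length of its longest monotone subsequence.

\begin{thm}\label{thm:limit}
If $\pi$ has length $k\ge2$ and $k>10\,\beta(\pi)\mu(\pi)$, then $\lambda(\pi)$ exists and
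\[
\lambda(\pi)=\sup_{m\ge1}L_m(\pi)^{1/m^2}.
\]
The hypothesis holds for almost all patterns.
\end{thm}
\begin{proof}
Fix $m$. Let $\rho$ be the identity, let $K$ be the addition table modulo $r$, and fill the free blocks with any $\pi$-avoiding squares. In Lemma~\ref{lem:lines}, the subsequences of types (b) and (c) are now monotone, and an extra line consists of at most five increasing segments.

Suppose that a line contains $\pi$. A monotone subsequence holds at most $\mu(\pi)$ entries of the occurrence. The entries of the occurrence in one free block form an interval of $\pi$, which is proper because the block avoids $\pi$. The occurrence meets at most $\mu(\pi)$ summands of any direct sum, so a subsequence of type (a) holds at most $\beta(\pi)\mu(\pi)$ of its entries. Hence $k\le10\,\beta(\pi)\mu(\pi)$, contrary to the hypothesis.

Proposition~\ref{prop:count} now gives $\lo(\pi)\ge L_m(\pi)^{1/m^2}$ for every $m$. The supremum of the right side is at least $\hi(\pi)$, which proves the first claim.

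For the second claim, we use two standard first-moment estimates. In a random pattern of length $k$, the expected number of intervals of size $j$ is $(k-j+1)^2/\binom kj$. The sum of this over $3\le j\le k-1$ is $O(1/k)$. The expected number of monotone subsequences of length $j$ is at most $2\binom kj/j!\le2(e^2k/j^2)^j$, which tends to $0$ for $j=\lceil3\sqrt k\rceil$. Thus almost all patterns satisfy $\beta(\pi)\le2$ and $\mu(\pi)\le3\sqrt k$.
\end{proof}

\subsection{Almost all patterns have large limits}

\begin{thm}\label{thm:large}
There is a constant $c>0$ such that $\lambda(\pi)\ge2^{c\sqrt{k/\log k}}$ for almost all patterns $\pi$ of length $k$.
\end{thm}

Fox~\cite{Fox} proved that $s(\pi)\le2^{O(k)}$ for all patterns. Together with~\eqref{eq:upper}, the theorem therefore gives $\lambda(\pi)=2^{k^{\Theta(1)}}$ for almost all patterns.

Fox's lower bound for $s(\pi)$ comes from a dense zero-one matrix that contains no large grid. We must control all lines of a Latin square at once. We do so by making many small exchanges in the table of an elementary abelian $2$-group, in such a way that every line stays inside translates of one such matrix.

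A set of points of $\mathbb Z^2$ \emph{has a $g$-grid} if there are pairwise disjoint integer intervals $A_1,\dots,A_g$ and pairwise disjoint integer intervals $B_1,\dots,B_g$ such that the set meets every $A_i\times B_j$. We apply this notion to a permutation through its set of pairs (position, value). If $\pi$ has a $g$-grid, then so does every permutation that contains $\pi$.

Let $N=2^h$, and write $x\xor y$ for the bitwise sum of $x$ and $y$ modulo $2$. The \emph{dyadic intervals} are the subsets of $[N]_0$ of the form $\{a2^j,\dots,(a+1)2^j-1\}$. They form a binary tree under inclusion. A \emph{subtree} is a set of dyadic intervals that contains all ancestors of each of its members.

\begin{definition}
A set $M\subseteq[N]_0^2$ is \emph{$\ell$-sparse} if, for any two subtrees $T$ and $T'$ with $\ell$ members each, there are $I\in T$ and $J\in T'$ such that $M\cap(I\times J)=\emptyset$.
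\end{definition}

Sparseness is preserved by passing to subsets and by exchanging the two coordinates. It is also preserved by applying a translation $y\mapsto x\xor y$ to one coordinate, since this map induces an automorphism of the tree.

\begin{lemma}\label{lem:sparse}
An $\ell$-sparse set has no $\ell$-grid. If $\ell>h+1$, then the diagonal of $[N]_0^2$ is $\ell$-sparse.
\end{lemma}
\begin{proof}
Suppose that $A_1,\dots,A_\ell$ and $B_1,\dots,B_\ell$ give an $\ell$-grid in $M$. Let $I_i$ be the smallest dyadic interval containing $A_i$. Either $I_i=A_i$ is a single point, or $A_i$ contains both middle points of $I_i$. Since the $A_i$ are disjoint, the $I_i$ are distinct. The dyadic intervals that contain some $A_i$ thus form a subtree with at least $\ell$ members. By removing leaves, we obtain a subtree $T$ with exactly $\ell$ members. Define $T'$ in the same way from the $B_j$. Then $M$ meets $I\times J$ for all $I\in T$ and $J\in T'$, so it is not $\ell$-sparse.

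A subtree with more than $h+1$ members contains two siblings. Choose siblings $I_0,I_1\in T$ and $J_0,J_1\in T'$, and assume by symmetry that $|J_0|\le|I_0|$. Then $J_0$ is disjoint from $I_0$ or from $I_1$, which proves the second claim.
\end{proof}

\begin{prop}\label{prop:sparse}
Let $\ell\ge96$, $h=\lfloor\ell/16\rfloor-1$, and $N=2^h$. There are a real number $D\ge(3/2)^{h-1}$ and an $\ell$-sparse set $M\subseteq[N]_0^2$ such that $|M|\ge ND/2$ and at most $32D$ points of $M$ share any given first coordinate or any given second coordinate.
\end{prop}

The proof of Proposition~\ref{prop:sparse} is given in Appendix~\ref{app:sparse}.

\begin{proof}[Proof of Theorem~\ref{thm:large} assuming Proposition~\ref{prop:sparse}]
Let $\ell=\lfloor\sqrt{k/(8\ln k)}\rfloor$ and $a=\lfloor k/(2\ell)\rfloor$. A random pattern of length $k$ misses a given product of two intervals of length $a$ with probability at most $(1-a/k)^a\le k^{-2+o(1)}$. Since $4\ell^2\le k$, almost all patterns have a $2\ell$-grid. Let $\pi$ be such a pattern that also satisfies the hypothesis of Theorem~\ref{thm:limit}. Take $h$, $N$, $D$, and $M$ from Proposition~\ref{prop:sparse}.

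First, we construct a family of Latin squares on $[2N]_0$. Start with the square whose $(x,y)$ entry is $x\xor y$. For $(u,v)\in M$, put $v'=N+v$ and $\delta=u\xor v'$. For each $x\in[N]_0$, the rows $x$ and $x\xor\delta$ meet the columns $x\xor u$ and $x\xor v'$ in a $2\times2$ Latin subsquare with symbols $u$ and $v'$. Call these subsquares \emph{admissible}. There are $N|M|\ge N^2D/2$ of them, and each cell lies in at most $32D$ of them.

Given a set of pairwise disjoint admissible subsquares, exchange the two symbols in each one. The result is a Latin square. It determines the chosen set, because a changed cell together with its old and new symbols determines the subsquare used.

Next, we count these squares. Let $p=N^2/512$, which is an integer because $h\ge5$. Choose $p$ disjoint admissible subsquares one after another. Each choice rules out at most $128D$ subsquares, so at least $N^2D/2-128Dp=N^2D/4$ are available at every step. The number of Latin squares obtained is therefore at least
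\[
\frac{(N^2D/4)^p}{p!}\ge(128D)^p\ge(3/2)^{hN^2/512}.
\]

Finally, we show that they all avoid $\pi$. If row $x$ has the symbol $z$ in column $y$, then either $z=x\xor y$, or $\{x\xor y,z\}=\{u,N+v\}$ for some $(u,v)\in M$. Divide the points $(y,z)$ of this row among the four $N\times N$ quadrants of $[2N]_0^2$. Within a quadrant, the leading bits of $x\xor y$ and $z$ are constant. Delete these bits and apply the translation by $x$ to the first coordinate. If the two leading bits agree, the points now lie on the diagonal. If they differ, the points all lie in $M$ or all lie in its transpose. By Lemma~\ref{lem:sparse}, no quadrant has an $\ell$-grid.

Among $2\ell$ disjoint subintervals of $[2N]_0$, at most one meets both halves, so $\ell$ of them lie in the same half. It follows that row $x$ has no $2\ell$-grid, and hence avoids $\pi$. The same argument applies to columns, since $x\xor y=y\xor x$. Theorem~\ref{thm:limit} now yields
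\[
\lambda(\pi)\ge L_{2N}(\pi)^{1/(4N^2)}\ge(3/2)^{h/2048},
\]
and $h$ is of order $\sqrt{k/\log k}$.
\end{proof}

\section{Future directions and open problems}\label{sec:open}

Theorem~\ref{thm:growth}(b) does not apply directly to the patterns of lengths $4$ and $5$ that have at most two ascents and at most two descents. For some of them, our only lower bound in odd orders is that of Remark~\ref{rem:exp}. The construction for $1243$ pairs up all rows and all columns, and we do not know whether its dependence on parity can be removed.

\begin{qn}
Is $\lo(\pi)>1$ for every pattern $\pi$ of length $4$? In particular, is $L_n(1243)=2^{\Theta(n^2)}$ for odd $n$?
\end{qn}

A negative answer would give a pattern for which $\lambda(\pi)$ does not exist. Theorem~\ref{thm:limit} also says nothing about monotone patterns.

\begin{qn}
Does $\lambda(12\cdots k)$ exist for every $k$? If so, does $\lambda(12\cdots k)/k^2$ converge?
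\end{qn}

Theorems~\ref{thm:quadratic} and~\ref{thm:large} show that $\lo(\pi)$ behaves much like $s(\pi)$ both for layered patterns and for typical ones. This suggests a converse to~\eqref{eq:upper}.

\begin{qn}
Is there a constant $c>0$ such that $\lo(\pi)\ge s(\pi)^c$ for all patterns $\pi$ of length at least $6$?
\end{qn}

\appendix

\section{Proof of Proposition~\ref{prop:sparse}}\label{app:sparse}

The idea of deleting dyadic rectangles at random is due to Fox~\cite{Fox}. We give the whole argument, because we need the translation-invariant notion of sparseness and a bound on the number of points that share a coordinate.

Declare each ordered pair $(I,J)$ of dyadic intervals \emph{open}, independently, with probability $e^{-4/\ell}$. Let $M_0$ consist of the points $(u,v)$ such that every pair $(I,J)$ with $u\in I$ and $v\in J$ is open. Put
\[
\theta=e^{-4(h+1)/\ell}\ge e^{-1/4}>\tfrac34
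\qquad\text{and}\qquad
D=N\theta^{h+1}\ge\tfrac34\left(\tfrac32\right)^h\ge\left(\tfrac32\right)^{h-1}.
\]

\begin{lemma}\label{lem:fail}
The probability that $M_0$ is not $\ell$-sparse is less than $1/128$.
\end{lemma}
\begin{proof}
A subtree is determined by recording, for each of its members in preorder, which of the two children it contains. There are thus at most $4^\ell$ subtrees with $\ell$ members. If $M_0$ meets $I\times J$, then $(I,J)$ is open. For given subtrees $T$ and $T'$, all $\ell^2$ pairs in $T\times T'$ are open with probability $e^{-4\ell}$. The probability in question is therefore at most $(16e^{-4})^\ell<0.3^\ell<1/128$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $X$ be the number of points of $M_0$ with a given first coordinate, or with a given second coordinate. Then $\mathbb E X=D$ and $\mathbb E X^2\le4D^2$.
\end{lemma}
\begin{proof}
By symmetry, we may fix the first coordinate $u$. Call $J$ \emph{usable} if $(I,J)$ is open for all $h+1$ dyadic intervals $I$ containing $u$. Dyadic intervals are usable independently, each with probability $\theta$. The point $(u,v)$ lies in $M_0$ exactly when all $h+1$ dyadic intervals containing $v$ are usable. This gives $\mathbb EX=D$.

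If exactly $j$ dyadic intervals contain both $v$ and $w$, then $(u,v)$ and $(u,w)$ both lie in $M_0$ with probability $\theta^{2(h+1)-j}$. At most $2^{1-j}N^2$ ordered pairs $(v,w)$ have this property. Hence
\[
\mathbb EX^2\le D^2\sum_{j\ge1}2^{1-j}\theta^{-j}=\frac{2D^2}{2\theta-1}\le4D^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Obtain $M$ from $M_0$ by deleting every point whose first or second coordinate is shared by more than $32D$ points of $M_0$. By Lemma~\ref{lem:moments}, each of the $2N$ coordinate values accounts in expectation for at most $\mathbb EX^2/(32D)\le D/8$ deleted points. Thus $\mathbb E|M|\ge3ND/4$.

Since $|M|\le32ND$ always, it follows that $|M|\ge ND/2$ with probability at least $1/128$. By Lemma~\ref{lem:fail}, there is an outcome in which this holds and $M_0$ is $\ell$-sparse. Its subset $M$ is then $\ell$-sparse as well.
\end{proof}

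\end{document}
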